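\documentclass[aps,physrev,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Bose-Bose liquids in the dimensional crossover from a single equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an equal-mass Bose-Bose liquid, with unequal intraspecies interactions, in a harmonic trap of length $a_z$ along one direction. Beyond the Lee-Huang-Yang (LHY) level, its equation of state has required a separate diffusion Monte Carlo (DMC) calculation for each $a_z$. We show that, through the first order beyond LHY and across the crossover from three to two dimensions, it equals the local-density average of the unconfined equation of state plus a correction fixed by the scattering lengths and effective ranges. For weak confinement we obtain the leading correction in closed form, including the effect of the effective ranges and of $p$-wave scattering on the quantum fluctuations. With one published DMC equation of state per magnetic field as input and no fitted parameter, this formula reproduces the other nine published for $^{39}$K: equilibrium densities agree within 8\%, and energies within 4\% in eight cases and 10\% in the ninth. The two-dimensional (2D) LHY densities are off by between 8\% and a factor of five. In the 2D limit we derive the first correction to the Petrov-Astrakharchik equation of state and find that it only rescales the equilibrium density.
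\end{abstract}

\maketitle

\section{\label{sec:I}Introduction}

When the mean-field interactions of a Bose-Bose mixture nearly cancel, the Lee-Huang-Yang (LHY) energy can stabilize a dilute liquid~\cite{Petrov15}. Such liquids have been observed in $^{39}$K~\cite{Cabrera,Semeghini}, and experiments now address the quasi-two-dimensional geometry~\cite{Zhang}. The LHY equation of state in two dimensions (2D) was found by Petrov and Astrakharchik~\cite{AP}.

The crossover from three dimensions (3D) to 2D is known at the LHY level for a periodic box~\cite{Ilg,Zin18,Pelayo}. For a harmonic trap, the two limits are given in Ref.~\cite{Ilg}, and a numerical solution for a symmetric mixture in Ref.~\cite{Zin22}. These works assume zero-range forces. The large effective ranges of $^{39}$K, however, matter already in 3D~\cite{Cikojevic}.

The most accurate description is that of Vranje\v{s} Marki\'c \emph{et al.}~\cite{VM}. They computed eleven equations of state of confined $^{39}$K by diffusion Monte Carlo (DMC) and fitted a 2D functional to each. They found that 3D functionals stop predicting self-bound droplets under strong squeezing, and that the 2D LHY functional works only in a narrow window. Every new trap needs a new simulation in this approach, and the effects of dimensionality, finite range and higher correlations are not separated.

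Here we derive the dependence on the confinement analytically, for any equal-mass mixture. There are three results. Equation~\eqref{eq:main} gives the confined equation of state in terms of the unconfined one, one order beyond LHY. Equations~\eqref{eq:scaling} and \eqref{eq:C} give a closed form, which we test against Ref.~\cite{VM}. Equation~\eqref{eq:planar} gives the first correction to the 2D theory of Ref.~\cite{AP}.

We build on several results for one-component gases: the zero-range gradient correction of Braaten and Nieto~\cite{BN97}, the mean-field effective-range term~\cite{Fu,Naidon}, and the 2D constant of Mora and Castin~\cite{MC}. Related work on mixtures has treated the soft mode of the uniform liquid~\cite{Ota} and $p$-wave scattering in a lattice~\cite{Ye}.

Section~\ref{sec:II} sets up the expansion, Sec.~\ref{sec:III} contains the results, and Sec.~\ref{sec:IV} states their scope. The longer derivations are in the appendices.

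\section{\label{sec:II}Method}

We set $\hbar=m=1$. The atoms move in the potential $z^2/2a_z^4$ at zero temperature, with surface density $\rho$. As in Ref.~\cite{VM}, the fractions $x_i=N_i/N$ obey $x_1/x_2=\sqrt{a_{22}/a_{11}}$.

The interatomic potentials have short range and no two-body bound states in free space. We denote the scattering lengths by $a_{ij}$, the effective ranges by $r_{ij}$, and the interspecies $p$-wave volume by $a_p$, so that $\tan\delta_1\simeq-a_pk^3$. At low energy the interaction is equivalent to~\cite{BN99,BHH}
\begin{align}
H_{\rm int}=\int :\!\Big[&\tfrac12\sum_{ij} g_{ij}\hat n_i\hat n_j
+\tfrac14\sum_{ij} W_{ij}\nabla\hat n_i\cdot\nabla\hat n_j\nonumber\\
&+g_p|\hat\psi_2\nabla\hat\psi_1-\hat\psi_1\nabla\hat\psi_2|^2\nonumber\\
&+\tfrac16\sum_{ijk} g_{ijk}\hat n_i\hat n_j\hat n_k+\dots\Big]\!: .
\label{eq:H}
\end{align}
We use dimensional regularization. The interspecies vertex is $g_{12}+W_{12}|\bm k-\bm k'|^2/2+4g_p\bm k\cdot\bm k'$. Matching its $s$- and $p$-wave parts to the scattering amplitude, and likewise for equal species, gives
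\begin{equation}
g_{ij}=4\pi a_{ij},\quad W_{ij}=2\pi a_{ij}^2r_{ij},\quad g_p=3\pi a_p+\frac{W_{12}}4 .
\end{equation}
The three-body couplings $g_{ijk}$ are not determined by $a_{ij}$ and $r_{ij}$.

Let $y_1=\sqrt{x_2/x_1}$, $y_2=-1/y_1$ and $\tau=y_1+y_2$. The parameter $\tau$ measures the asymmetry of the mixture. We introduce canonical fields $\hat c$ and $\hat b$ by
\begin{gather}
\hat\psi_i=\sqrt{x_i}\,(\psi+\hat c+y_i\hat b),\\
\psi^2=n(z)=n_0e^{-z^2/a_z^2},\qquad n_0=\frac{\rho}{\sqrt\pi a_z}.
\end{gather}
Since $y_i^2=1+\tau y_i$, we have $\hat n_i=x_i(\hat n+y_i\hat\sigma)$, where $\hat n$ is the total density and
\begin{equation}
\hat\sigma=\psi\hat X+\hat c^\dagger\hat b+\hat b^\dagger\hat c+\tau\hat b^\dagger\hat b,
\qquad \hat X=\hat b+\hat b^\dagger .
\label{eq:sigma}
\end{equation}
The first term of Eq.~\eqref{eq:H} becomes exactly
\begin{equation}
\tfrac12\int:\!(g_n\hat n^2+\tau g_n\hat n\hat\sigma+g\hat\sigma^2)\!: ,
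\label{eq:rot}
\end{equation}
with
\begin{equation}
g_n=2x_1x_2(g_{12}+\sqrt{g_{11}g_{22}}),\quad g=\sqrt{g_{11}g_{22}}-g_n .
\end{equation}
We also need $g_3=\sum x_ix_jx_kg_{ijk}$ and
\begin{align}
W_n&=x_1^2W_{11}+2x_1x_2W_{12}+x_2^2W_{22},\nonumber\\
W_\sigma&=x_1x_2(W_{11}-2W_{12}+W_{22}).
\end{align}

The small parameter is $\eta=a_{11}/a_z$. The position in the crossover is set by
\begin{equation}
\lambda=g\rho a_z/\sqrt{2\pi},
\end{equation}
which is large in 3D and small in 2D. We take $\eta\to0$ at fixed $\lambda$, with all microscopic lengths of order $a_{11}$. In the liquid the mean-field and LHY energies are comparable, so $g_n/g=O(\eta)$. In oscillator units,
\begin{equation}
n\sim\eta^{-1},\ \ g\sim\eta,\ \ g_n\sim\eta^2,\ \ W_{ij},g_p\sim\eta^3,\ \ g_3\sim\eta^4 .
\label{eq:count}
\end{equation}
Logarithms of $\eta$ are omitted from all error estimates.

At order $\eta^0$ the field $\hat c$ is free, with Hamiltonian $h=-\nabla^2/2+V$, where $V=\nabla^2\psi/2\psi$ and hence $h\psi=0$. The field $\hat b=\sum_\mu(u_\mu\hat d_\mu-v_\mu\hat d_\mu^\dagger)$ has real Bogoliubov modes satisfying
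\begin{equation}
(h-E_\mu)u_\mu=-U\varphi_\mu,\qquad (h+E_\mu)v_\mu=U\varphi_\mu ,
\label{eq:BdG}
\end{equation}
with $U=gn$ and $\varphi_\mu=u_\mu-v_\mu$.

Their zero-point energy per area is the LHY term of Refs.~\cite{Ilg,Zin22}, which we write as $\mathcal E_1=\lambda^2F(\lambda)/8\pi a_z^4$. In oscillator units and in the oscillator basis, let $h_\epsilon$ be diagonal with entries $\epsilon+j$, and let $\Omega_\epsilon^2=h_\epsilon^{1/2}(h_\epsilon+2U)h_\epsilon^{1/2}$. Then
\begin{align}
F=\lim_{\kappa\to0}\Big\{&\ln\frac{\pi\kappa}{A}+\frac2{\lambda^2}\int_0^\infty\! d\epsilon\,\Big[{\rm Tr}(\Omega_\epsilon-h_\epsilon-U)\nonumber\\
&+\sum_{j,l\ge0}\frac{U_{jl}^2}{2\epsilon+j+l+\kappa}\Big]\Big\},
\label{eq:F}
\end{align}
with $A\approx0.905$. The double sum removes the second Born term at pair energy $-\kappa$. The logarithm restores its renormalized value, taken from the confined two-body amplitude~\cite{PS}.

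\section{\label{sec:III}Results}

Let $\varepsilon_{\rm 3D}(n)$ be the energy density of the uniform unconfined mixture of the same composition. Let $\mathcal E$ be the energy per area of the confined liquid, without the oscillator zero-point energy. Our first result is
\begin{align}
\mathcal E={}&\int\varepsilon_{\rm 3D}\big(n(z)\big)\,dz+\frac{\lambda^2\big[F(\lambda)-c_0\sqrt\lambda\big]}{8\pi a_z^4}\nonumber\\
&+\frac{W_n\rho^2}{4\sqrt{2\pi}\,a_z^3}+\delta\mathcal E_2+O(\eta^2a_z^{-4}),
\label{eq:main}
\end{align}
where $c_0=(64/15\pi)2^{5/4}\sqrt{2\pi/5}\approx3.621$. The two-loop term $\delta\mathcal E_2$ is finite, of order $\eta a_z^{-4}$, and depends on the potentials only through $a_{ij}$. It is given by Eqs.~\eqref{eq:E2}--\eqref{eq:dE2}.

To derive Eq.~\eqref{eq:main}, we collect the terms allowed by Eq.~\eqref{eq:count}. At order $\eta^0$ they are $g_n\int n^2/2$ and $\mathcal E_1$. At order $\eta$ they are $W_n\int(\nabla n)^2/4$, $g_3\int n^3/6$, and the two-loop energy $\mathcal E_2$ of the interaction~\eqref{eq:rot}, calculated in Appendix~\ref{app:a}. Loops containing $W_{ij}$, $g_p$ or $g_3$ start at order $\eta^2$. So does the zero-point energy of the soft density mode, whose interaction energy scale is $O(\eta)$. To the same order,
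\begin{equation}
\varepsilon_{\rm 3D}=\frac{g_nn^2}2+\frac{8U^{5/2}}{15\pi^2}+\varepsilon_2(n)+\frac{g_3n^3}6,
\end{equation}
where $\varepsilon_2$ is the uniform two-loop term. This expansion also defines $\varepsilon_{\rm 3D}$ below the spinodal density. Subtracting its integral over $z$ eliminates $g_3$ and gives Eq.~\eqref{eq:main}.

Equation~\eqref{eq:main} makes the universality observed in Ref.~\cite{VM} precise. The effect of confinement is universal in $a_{ij}$ and $r_{ij}$, but the total energy is not. Two potential models with the same $a_{ij}$ and $r_{ij}$ differ by $\delta g_3\,n_0^2/6\sqrt3$ per particle, at the same order at which $r_{ij}$ first appears. This difference grows when squeezing raises $n_0$, and it can be determined entirely in the unconfined liquid.

For large $\lambda$ the nonlocal part can be expanded in gradients. Appendix~\ref{app:b} shows that, through one loop and to first order in $W_{ij}$ and $g_p$, the energy density contains $K(n)(\nabla n)^2$ with
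\begin{equation}
K(n)=\frac{W_n}4-\frac{g^{3/2}}{288\pi^2\sqrt n}\Big[17-(314W_\sigma+29g_p)\,n\Big].
\label{eq:K}
\end{equation}
The first term and the coefficient 17 have one-component counterparts~\cite{Fu,BN97}. We are not aware of an earlier calculation of the other two. The zero-range part gives $F\simeq3.621\sqrt\lambda-0.488/\sqrt\lambda$.

Integrating over the Gaussian profile gives our second result, for the energy per particle $e=\mathcal E/\rho$:
\begin{equation}
e(\rho,a_z)\simeq e_{\rm loc}(n_0)+\frac{C(n_0)}{a_z^2},
\label{eq:scaling}
\end{equation}
\begin{align}
C(n_0)={}&\frac{W_nn_0}{4\sqrt2}-\frac{17}{144\pi^2}\Big(\frac{2g}3\Big)^{3/2}\sqrt{n_0}\nonumber\\
&\times\Big[1-\Big(\frac35\Big)^{3/2}\frac{314W_\sigma+29g_p}{17}\,n_0\Big].
\label{eq:C}
\end{align}
Here $e_{\rm loc}=(\sqrt\pi n_0)^{-1}\int\varepsilon_{\rm 3D}(n_0e^{-t^2})\,dt$ does not depend on $a_z$. At fixed peak density, the energy per particle is therefore linear in the trap frequency, with a slope given by two-body data.

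The closed form omits higher gradients and $\delta\mathcal E_2$, and it requires $|e|\ll a_z^{-2}$ so that the profile stays Gaussian. We keep the terms in $W_\sigma$ and $g_p$, although they are formally of order $\eta^2$, because $|r_{ij}|$ is 8 to 17 times $a_{11}$ in $^{39}$K.

Equation~\eqref{eq:scaling} can be tested without adjustable parameters. The equation of state at one confinement $a_{\rm ref}$ determines all others:
\begin{equation}
e(\rho,a_z)=e\Big(\rho\frac{a_{\rm ref}}{a_z},a_{\rm ref}\Big)+C(n_0)\Big(\frac1{a_z^2}-\frac1{a_{\rm ref}^2}\Big).
\label{eq:transfer}
\end{equation}
Reference~\cite{VM} tabulates fits to DMC data for $a_z=f\times0.639~\mu$m at two magnetic fields. At each field we take the weakest confinement, $f=0.25$, as input and minimize Eq.~\eqref{eq:transfer} for the others. Table~\ref{tab:test} shows the outcome. It involves only arithmetic on the published fits, as detailed in Appendix~\ref{app:d}.

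\begin{table}[t]
\caption{\label{tab:test}Equilibrium density (in $10^{-3}a_{11}^{-2}$) and binding energy per particle (in $10^{-5}\hbar^2/2ma_{11}^2$). The DMC columns and $\lambda$ follow from the fits of Ref.~\cite{VM}. The 2D LHY column is the zero-range result of Ref.~\cite{AP}.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
& & \multicolumn{3}{c}{$\rho_{\rm eq}$} & \multicolumn{2}{c}{$-e_{\rm eq}$}\\
$f$ & $\lambda$ & DMC & Eq.~\eqref{eq:transfer} & 2D LHY & DMC & Eq.~\eqref{eq:transfer}\\\hline
\multicolumn{7}{c}{$B=56.337$ G}\\
0.15 & 1.41 & 13.63 & 13.86 & 74.1 & 3.55 & 3.50\\
0.10 & 0.69 & 10.07 & 10.32 & 22.6 & 4.59 & 4.49\\
0.075 & 0.46 & 8.86 & 8.90 & 13.6 & 6.11 & 5.97\\
0.06 & 0.34 & 8.25 & 8.38 & 10.5 & 8.06 & 8.04\\
0.05 & 0.28 & 8.15 & 8.38 & 9.18 & 10.46 & 10.81\\\hline
\multicolumn{7}{c}{$B=56.574$ G}\\
0.15 & 0.41 & 4.86 & 4.73 & 9.92 & 1.00 & 0.99\\
0.10 & 0.24 & 4.30 & 4.11 & 6.30 & 1.76 & 1.73\\
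0.075 & 0.19 & 4.40 & 4.08 & 5.46 & 2.85 & 2.91\\
0.05 & 0.14 & 4.94 & 4.78 & 5.33 & 6.50 & 7.12\\
\end{tabular}
\end{ruledtabular}
\end{table}

All nine densities are reproduced within 8\%, and each is closer to DMC than the 2D LHY value. The energies agree within 4\%, except for a 10\% deviation at the smallest $\lambda$. Over this range the binding energy grows by factors of 3.5 and 10 from its input values.

The last rows use the input fit at up to 3.6 times its equilibrium density. A test that avoids this extrapolation is to fix $\rho/a_z=6\times10^{-4}a_{11}^{-3}$ at 56.337~G, which is 1.25 times the input equilibrium value. The DMC slopes of $e$ against $a_z^{-2}$, taken from $f=0.25$ to each of the five tighter traps, lie between $-6.6$ and $-5.9$ in units of $10^{-3}\hbar^2/2m$. Equation~\eqref{eq:C} gives $-6.2$.

The closed form is derived for large $\lambda$. Its accuracy down to $\lambda\approx0.2$ is a finding of this comparison, and we have no error bound that guarantees it.

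The formula also separates the physical effects. At $f=0.05$ and 56.337~G, in the units of Table~\ref{tab:test}, the local term contributes only $-1.26$ to $e_{\rm eq}=-10.81$. The zero-range gradient term gives $-10.66$, the $W_n$ term $+3.61$, and the $W_\sigma$ and $g_p$ terms $-2.50$. Local 3D functionals thus miss most of the binding. The finite-range terms are large but partly cancel. Without $W_\sigma$ and $g_p$, the predicted density would be 26\% below the DMC value.

We turn to $\lambda\ll1$. There the excited transverse modes only renormalize the couplings, up to corrections of order $\lambda\ln\lambda$~\cite{Ilg}. The 2D couplings at an energy scale $\Delta$ are~\cite{PS,Naidon}
\begin{gather}
\bar g_{ij}=\frac{4\pi}{\ln(\epsilon_{ij}/\Delta)},\nonumber\\
\epsilon_{ij}=\frac{A}{\pi a_z^2}\exp\Big[\sqrt{2\pi}\Big(\frac{a_z}{a_{ij}}-\frac{r_{ij}}{4a_z}\Big)\Big].
\end{gather}
Following Ref.~\cite{AP}, we choose $\Delta$ such that $-\bar g_{12}=\sqrt{\bar g_{11}\bar g_{22}}\equiv\bar g$. The LHY equilibrium density is then $\rho_0=\Delta e^{-3/2}/\bar g$.

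Our third result, derived in Appendix~\ref{app:c}, is the energy at optimal composition through order $\bar g^3$:
\begin{gather}
\mathcal E=\frac{\bar g^2\rho^2}{8\pi}\Big(\ln\frac\rho{\rho_{\rm eq}}-1\Big),\nonumber\\
\ln\frac{\rho_{\rm eq}}{\rho_0}=\frac{R\,\bar g+R_1\big(\sqrt{\bar g_{11}}-\sqrt{\bar g_{22}}\big)^2}{4\pi}.
\label{eq:planar}
\end{gather}
Here $R_1\approx2.55$ is the one-component constant of Ref.~\cite{MC}. The new constant $R$ is the integral~\eqref{eq:R}, and it satisfies $0.232<R<0.236$.

The first correction therefore preserves the form of the 2D LHY equation of state and always makes the liquid denser and more strongly bound. For couplings typical of $f=0.05$, $\bar g_{11}=0.59$ and $\bar g_{22}=0.30$, the change is below 2\%. This suggests why omitting $\delta\mathcal E_2$ does little harm in Table~\ref{tab:test}.

\section{\label{sec:IV}Conclusions}

Through the first order beyond LHY, the equation of state of a harmonically confined Bose-Bose liquid is determined by the unconfined one and by two-body scattering data. For $^{39}$K, the closed form~\eqref{eq:C} recovers the equilibrium properties of eleven DMC equations of state from two of them. It supplies a 2D functional $\rho\,e(\rho,a_z)$ for a continuous range of traps, including those where both the 3D and the 2D LHY functionals fail. In the 2D limit, the first correction beyond LHY is given explicitly for arbitrary asymmetry.

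The derivation is a systematic effective-field-theory expansion, not a mathematical proof for the many-body problem. At intermediate $\lambda$ we have expressed $F$ and $\delta\mathcal E_2$ as mode sums but have not evaluated them. We make no prediction for the traps with $f<0.05$ in Ref.~\cite{VM}, where $a_z$ is comparable to the range of the potentials and Eq.~\eqref{eq:H} no longer applies.

\appendix

\section{\label{app:a}Two-loop energy}

All energies are per unit area. Define
\begin{gather*}
\tilde n=\sum_\mu v_\mu^2,\qquad \tilde m=-\sum_\mu u_\mu v_\mu,\qquad \zeta=\frac{\tilde n}{2\psi},\\
G=\langle:\!\hat X^2\!:\rangle=2(\tilde n+\tilde m)=-2\sum_\mu\varphi_\mu v_\mu .
\end{gather*}
Three kinds of terms contribute at order $\eta$.

First, the fields acquire mean values of order $\eta^{1/2}$, which we write as $\bar c=\alpha_n-\zeta$ and $\bar b=\alpha_\sigma-\tau\zeta$. The mean densities change by $\delta n=2\psi\alpha_n$ and $\delta\sigma=2\psi\alpha_\sigma$. Fixed atom numbers therefore require $\alpha_n,\alpha_\sigma\perp\psi$. Equations~\eqref{eq:sigma} and \eqref{eq:rot} give the energy
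\begin{align}
\langle\bar c|h|\bar c\rangle+\langle\bar b|h|\bar b\rangle
+\int\Big[&g_nn\Big(\delta n+\frac\tau2\delta\sigma\Big)+\frac g2\delta\sigma^2\nonumber\\
&+g\psi G(\bar c+\tau\bar b)\Big].
\label{eq:shift}
\end{align}
Its minimum is $(1+\tau^2)Y+\mathcal E_{\rm rel}$, where
\begin{align}
Y&=\langle\zeta|h|\zeta\rangle-\frac g2\int\tilde nG,\\
\mathcal E_{\rm rel}&=-\langle s_n|h^{-1}|s_n\rangle-\langle s_\sigma|(h+2U)^{-1}|s_\sigma\rangle .
\end{align}
The sources are $s_n=g_n\psi^3+g\psi G/2-h\zeta$ and $s_\sigma=\tau(s_n-g_n\psi^3/2)$. Sources and operators are projected onto the complement of $\psi$ before inversion.

Second, the quartic term has expectation value $(g\tau^2/2)\int(2\tilde n^2+\tilde m^2)$. One of the two $\tilde n^2$ terms is already contained in $g\delta\sigma^2/2$.

Third, the cubic term $g\psi:\!\hat X(\hat c^\dagger\hat b+\hat b^\dagger\hat c+\tau\hat b^\dagger\hat b)\!:$ contributes in second order. It creates three quasiparticles with amplitude $-\tau T_{\mu\nu\nu'}$, where $T_{\mu\nu\nu'}$ is $g\int\psi\varphi_\mu u_\nu v_{\nu'}$ summed over the six permutations of the indices. It also creates two quasiparticles and one $c$ atom with wave function $-\Phi_{\mu\nu}$, where
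\begin{equation}
\Phi_{\mu\nu}=g\psi(\varphi_\mu v_\nu+\varphi_\nu v_\mu).
\end{equation}
The latter process has energy $-\frac12\sum_{\mu\nu}\langle\Phi|D^{-1}|\Phi\rangle$, with $D=h+E_\mu+E_\nu$.

This last sum simplifies. Put
\begin{equation}
\chi_{\mu\nu}=\frac{v_\mu v_\nu}\psi,\qquad
\Gamma_{\mu\nu}=\psi\,\nabla\frac{v_\mu}\psi\cdot\nabla\frac{v_\nu}\psi .
\end{equation}
Since $h\psi=0$, the product rule gives $h\chi=(v_\nu hv_\mu+v_\mu hv_\nu)/\psi-\Gamma$. Equation~\eqref{eq:BdG} then yields $\Phi=D\chi+\Gamma$, so that
\begin{equation}
\langle\Phi|D^{-1}|\Phi\rangle=\langle\chi|\Phi\rangle+\langle\chi|\Gamma\rangle+\langle\Gamma|D^{-1}|\Gamma\rangle .
\end{equation}
The first two terms can be summed over modes:
\begin{align*}
\sum_{\mu\nu}\langle\chi|\Phi\rangle&=-g\int\tilde nG,\\
\sum_{\mu\nu}\langle\chi|\Gamma\rangle&=\frac14\int\psi^2\Big|\nabla\frac{\tilde n}{\psi^2}\Big|^2=2\langle\zeta|h|\zeta\rangle .
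\end{align*}
Together they contribute $-Y$ to the energy. Adding everything gives
\begin{align}
\mathcal E_2&=\mathcal E_\Gamma+\tau^2\mathcal E_s+\mathcal E_{\rm rel},\label{eq:E2}\\
\mathcal E_\Gamma&=-\frac12\sum_{\mu\nu}\langle\Gamma_{\mu\nu}|(h+E_\mu+E_\nu)^{-1}|\Gamma_{\mu\nu}\rangle,\label{eq:EG}\\
\mathcal E_s&=Y+\frac g2\int(\tilde n^2+\tilde m^2)-\frac16\sum_{\mu\nu\nu'}\frac{T_{\mu\nu\nu'}^2}{E_\mu+E_\nu+E_{\nu'}} .
\end{align}

In a one-component gas the density fluctuation is $\psi\hat X+\hat b^\dagger\hat b$, which is Eq.~\eqref{eq:sigma} with $\tau=1$ and no $\hat c$. Hence $\mathcal E_s$ is the two-loop energy of a one-component gas with coupling $g$, held at the density profile $n$.

The same formulas for uniform $n$ give $\varepsilon_2(n)$, with $\mathcal E_{\rm rel}=0$. We define
\begin{equation}
\delta\mathcal E_2=\mathcal E_2-\int\varepsilon_2\big(n(z)\big)\,dz ,
\label{eq:dE2}
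\end{equation}
with both terms evaluated in the same dimension before the regulator is removed.

Ultraviolet poles are local. By dimensional analysis, a two-loop pole is $g$ times a polynomial in $U$, $V$ and their derivatives of dimension (energy)$^3$. Terms linear in $U$ are absent by normal ordering. Terms quadratic in $U$ belong to the confined two-body contact problem, which is finite once expressed through $a_{ij}$~\cite{PS}. This leaves $gU^3$, the pole that renormalizes $g_3$~\cite{BN99}. It cancels in Eq.~\eqref{eq:dE2}.

\section{\label{app:b}Gradient coefficients}

At one loop, the $W_{ij}$ term adds $W_\sigma\int:\![\nabla(\psi\hat X)]^2\!:/4$ to the quadratic Hamiltonian. This replaces $g$ by $g(k)=g+W_\sigma k^2/2$. We first set $g_p=0$ and work to first order in $w=nW_\sigma/2$. We write $\int_k=\int d^3k/(2\pi)^3$ and $\mathcal U=U^{3/2}/\pi^2$.

In the uniform system, with $\epsilon=k^2/2$, we have $E^2=\epsilon[(1+4w)\epsilon+2U]$ and $S\equiv\varphi^2=\epsilon/E$. Then
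\begin{equation*}
\int_kS=\frac{8\,\mathcal U}{3(1+4w)^2},\qquad \int_k\frac1S=-\frac{4\,\mathcal U}{3(1+4w)} .
\end{equation*}
It follows that $\tilde n=\frac14\int_k(S+1/S)=(\frac13-4w)\,\mathcal U$, and that $\tilde m=\mathcal U$ at $w=0$.

Now take $\psi=\sqrt n\,(1+s)$, where $s$ is small and has wave vector $\bm q$. We express energy densities in units of $\mathcal Uq^2\overline{s^2}=\mathcal U\,\overline{(\nabla n)^2}/4n^2$. There are three contributions.

(i) The potential $V=\frac12(1-s)\nabla^2s$ couples to the local depletion. This gives $q^2\overline{s^2}\,(\tilde n/2-n\partial_n\tilde n)$, which is $-\frac13+8w$ in our units.

(ii) The part of the interaction quadratic in $s$ gives $\frac12n\overline{s^2}\int_kg(\bm k+\bm q)S$. Its $q^2$ term is $\frac43w$.

(iii) The part linear in $s$ creates pairs and gives
\begin{equation}
-\frac{\overline{s^2}}2\int_kn^2(g_++g_-)^2\frac{S_+S_-}{E_++E_-},
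\end{equation}
where $\pm$ refers to $\bm k\pm\bm q/2$. Here $n^2(g_++g_-)^2=4U^2+8Uwk^2+2Uwq^2$. The angular average of the fraction is
\begin{equation}
\frac{S^2}{2E}+\frac{q^2}{24}\Big[\frac{S\nabla_k^2S-(\nabla_kS)^2}{E}-\frac{S^2\nabla_k^2E}{2E^2}\Big]\equiv J_0+q^2J_2 .
\end{equation}
At $w=0$ put $k=2\sqrt U\tan\theta$, so that $S=\sin\theta$. Then
\begin{equation}
J_2=\frac{S^3}{24k^4}\,(5\cos^4\theta+\cos^2\theta-6),
\end{equation}
and the required integrals are
\begin{gather*}
\int_kJ_0=-\frac{2\sqrt U}{\pi^2},\qquad \int_kk^2J_2=\frac{5\sqrt U}{9\pi^2},\\
\int_kJ_2=-\frac7{144\pi^2\sqrt U}.
\end{gather*}
For $w\ne0$, rescaling $k$ divides the last one by $1+4w$. Contribution (iii) is therefore $\frac7{72}(1-4w)-\frac{20}9w+2w$.

The sum of the three contributions is
\begin{equation}
-\frac{17}{72}+\frac{157}{18}w=-\frac{17-314\,nW_\sigma}{72}.
\label{eq:sum}
\end{equation}

The $p$-wave energy is $g_pQ_p$, where $Q_p=\int\langle|\psi\nabla\hat b-\hat b\nabla\psi|^2\rangle$ is normal ordered and evaluated in the zero-range theory. Expanding the derivatives gives
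\begin{equation}
\frac12\int\langle:\![\nabla(\psi\hat X)]^2\!:\rangle=Q_p+\int\nabla n\cdot\nabla\tilde n+Q_a,
\label{eq:id}
\end{equation}
with $Q_a=\int\langle[\nabla(\psi\hat b)]^2\rangle$. Stationarity of $\langle\hat b(\bm r)\hat b(\bm r')\rangle$ implies $(h+h')\langle\hat b\hat b\rangle=-UG$ at $\bm r'=\bm r$. After an integration by parts,
\begin{equation}
Q_a=\int\big\{-nUG+[(\nabla\psi)^2-\psi\nabla^2\psi]\,\tilde m\big\}.
\end{equation}
Here $G=2\delta\mathcal E_1/\delta U$ at fixed $V$. By (i) and (iii), the terms of $\mathcal E_1$ of second order in gradients are
\begin{equation}
\int\Big[\frac{VU^{3/2}}{3\pi^2}+\frac{7(\nabla U)^2}{288\pi^2\sqrt U}\Big].
\end{equation}

We now take the gradient part of each term, in units of $n\,\mathcal Uq^2\overline{s^2}$. The variation $\delta U\propto nU$ gives $\int nUG=2(-1+\frac{49}{144})=-\frac{95}{72}$. The $\tilde m$ term equals 5, and $\int\nabla n\cdot\nabla\tilde n=2$. By Eq.~\eqref{eq:sum}, the left side of Eq.~\eqref{eq:id} is $\frac{157}{18}$. Thus
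\begin{equation}
Q_p=\frac{157}{18}-2-5-\frac{95}{72}=\frac{29}{72}.
\end{equation}
Restoring the units and adding the mean-field term gives Eq.~\eqref{eq:K}.

For the Gaussian profile, a term $n^{p-2}(\nabla n)^2$ contributes $2n_0^{p-1}/p^{3/2}a_z^2$ per particle. This yields Eq.~\eqref{eq:C}. The gradient expansion fails in the far tails, where $U\lesssim z^2/a_z^4$. That region contributes only powers of $\ln\lambda$ to $a_z^4\mathcal E_1$, whereas the zero-range gradient term is of order $\lambda^{3/2}$.

\section{\label{app:c}2D limit}

We apply Appendix~\ref{app:a} to the uniform 2D mixture, with $x_1/x_2=\sqrt{\bar g_{22}/\bar g_{11}}$ and $U=\bar g\rho$. Then $\bar g_{ij}=\bar gy_iy_j$ and $\bar g\tau^2=(\sqrt{\bar g_{11}}-\sqrt{\bar g_{22}})^2$. With $L=\ln(U/\Delta)$, the one-loop energy is $U^2(L+\frac12)/8\pi$~\cite{AP}, so $G=U(L+1)/2\pi$.

The bare couplings are $\bar g_{ij}+Z\bar g_{ij}^2+Z^2\bar g_{ij}^3+\dots$, where $Z$ is the pole of the two-body loop. Since $\sum x_iy_i^2=1$ and $\sum x_iy_i^3=\tau$, all counterterms of order $\bar g^3$ are $\tau^2$ times those of a one-component gas. The renormalized $\mathcal E_s$ can therefore be taken from that gas.

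Mora and Castin~\cite{MC} found its pressure to be
\begin{equation}
P=\frac{\mu^2}{8\pi}\Big[\ell+\frac12+\frac{R_1}\ell+\dots\Big],\quad
\ell=\frac{4\pi}{\bar g}-\ln\frac\mu\Delta-1,
\end{equation}
where $R_1=8I/\pi$ and $I\approx1.0005$. We write $P=\mu^2/2\bar g+P_1+P_2$ in increasing powers of $\bar g$. The two-loop term of the Legendre transform is $\bar gP_1'(U)^2/2-P_2(U)$, so
\begin{equation}
\mathcal E_s=\frac{\bar gU^2}{32\pi^2}\big[(L+1)^2-R_1\big].
\end{equation}
If the composition is free, a uniform $\delta\sigma$ is allowed in Eq.~\eqref{eq:shift}. It adds $\bar g(\delta\sigma^2+\tau G\delta\sigma)/2$. The minimum, $-\bar g\tau^2G^2/8$, cancels the $(L+1)^2$ term in $\tau^2\mathcal E_s$.

It remains to evaluate Eq.~\eqref{eq:EG}, which for plane waves reads
\begin{equation}
\mathcal E_\Gamma=-\frac1{2\rho}\int\frac{d^2k\,d^2p}{(2\pi)^4}\,\frac{v_k^2v_p^2\,(\bm k\cdot\bm p)^2}{E_k+E_p+|\bm k+\bm p|^2/2}.
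\end{equation}
Let $t=(E_k+k^2/2)/U$, and define $t'$ likewise for $p$. Then $k^2=Ut^2/(1+t)$, and $v_k^2\,k\,dk/2\pi=U\,dt/4\pi(1+t)^2$. The denominator is $U(t+t')(1+\Theta\cos\phi)$, where $\phi$ is the angle between $\bm k$ and $\bm p$ and
\begin{equation}
\Theta=\frac{tt'}{(t+t')\sqrt{(1+t)(1+t')}}\le\frac12 .
\end{equation}
Averaging over $\phi$ gives $\mathcal E_\Gamma=-\bar gU^2R/32\pi^2$, with
\begin{equation}
R=\int_0^\infty\!\!\int_0^\infty\frac{(t+t')\,dt\,dt'}{(1+t)^2(1+t')^2}\Big[\frac1{\sqrt{1-\Theta^2}}-1\Big].
\label{eq:R}
\end{equation}
The total energy is $(U^2/8\pi)[L+\frac12-\bar g(R+\tau^2R_1)/4\pi]$, which is Eq.~\eqref{eq:planar}.

To bound $R$, expand it as $R=\sum_{j\ge1}\binom{2j}{j}4^{-j}M_j$, where $M_j$ is the integral~\eqref{eq:R} with $\Theta^{2j}$ in place of the bracket. The substitution $t=(1+\xi)/(1-\xi)$ gives
\begin{equation}
M_j=\frac1{2^{4j+1}}\int_{-1}^1\!\int_{-1}^1\frac{p_j(\xi)p_j(\xi')\,d\xi\,d\xi'}{(1-\xi\xi')^{2j-1}},
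\end{equation}
with $p_j=(1+\xi)^{2j}(1-\xi)^{j-1}$. Expanding the denominator leads to sums over odd $l\ge1$, which partial fractions evaluate:
\begin{align*}
M_1&=\frac18\sum_l\Big[\Big(\frac1l+\frac1{l+2}\Big)^2+\frac4{(l+2)^2}\Big]=\frac{3\pi^2}{32}-\frac12,\\
M_2&=\frac14\sum_l\frac{(l+1)^3+(l-1)(l+3)^2}{l(l+2)^2(l+4)^2}=\frac{5\pi^2}{64}-\frac{13}{18}.
\end{align*}
These two moments contribute $0.23095$ to $R$. The Cauchy-Schwarz inequality and $\Theta\le\frac12$ give $M_2/M_1\le M_{j+1}/M_j\le\frac14$. The remaining terms therefore sum to between $0.0019$ and $0.0049$, and $0.232<R<0.236$.

\section{\label{app:d}Parameters of the comparison}

Table~\ref{tab:par} lists the inputs, which follow from the scattering parameters in Ref.~\cite{VM}. The tabulated DMC fits use an interspecies square well of radius $r_0$ and depth $V_0$. With $x=r_0\sqrt{mV_0}/\hbar$, its $p$-wave volume is
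\begin{equation}
a_p=\frac{r_0^3}3\Big[1-\frac3{x^2}+\frac{3\cot x}x\Big].
\end{equation}
We read the entry $a_z=0.038~\mu$m of Ref.~\cite{VM} as $f=0.06$.

\begin{table}[h]
\caption{\label{tab:par}Inputs for $\hbar=m=a_{11}=1$. The last three rows are the $f=0.25$ fits $e=\alpha\rho+\beta\rho^\gamma$ of Ref.~\cite{VM}, with $e$ in units of $\hbar^2/2ma_{11}^2$.}
\begin{ruledtabular}
\begin{tabular}{ccc}
& 56.337 G & 56.574 G\\\hline
$a_z/f$ & 181.26 & 162.92\\
$x_1$ & 0.41802 & 0.40343\\
$g$ & 9.534 & 8.756\\
$W_n$ & 16.10 & 9.653\\
$W_\sigma$ & $-53.05$ & $-42.38$\\
$a_p$ & $-0.988$ & $-0.717$\\
$g_p$ & 6.17 & 4.46\\
$\alpha$ & $-0.006610$ & $-0.005150$\\
$\beta$ & 0.014409 & 0.013720\\
$\gamma$ & 1.264896 & 1.237818\\
\end{tabular}
\end{ruledtabular}
\end{table}

In units of $\hbar^2/2m$, Eq.~\eqref{eq:C} becomes, at the lower and the higher field respectively,
\begin{align*}
C&=5.691\,n_0-0.3834\sqrt{n_0}\,(1+450.5\,n_0),\\
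C&=3.413\,n_0-0.3374\sqrt{n_0}\,(1+360.2\,n_0).
\end{align*}
The DMC entries of Table~\ref{tab:test} are $\rho_{\rm eq}=(-\alpha/\beta\gamma)^{1/(\gamma-1)}$ and $e_{\rm eq}=\alpha\rho_{\rm eq}(1-1/\gamma)$, evaluated with the fit for each $f$.

As an example, the input fit at 56.337~G has its minimum at $n_0=2.706\times10^{-4}$. Let $y$ be $n_0$ divided by this value. The minimum of Eq.~\eqref{eq:transfer} satisfies
\begin{equation*}
\frac{0.14366\,(y^{0.264896}-1)}{a_z^{-2}-a_{\rm ref}^{-2}}=\frac{3.153}{\sqrt y}+1.153\sqrt y-1.540 .
\end{equation*}
For $f=0.05$ the solution is $y=1.927$. It gives $\rho_{\rm eq}=8.38\times10^{-3}$ and $e_{\rm eq}=-10.81\times10^{-5}$.

\end{document}
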